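\documentclass[reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Algl}{{\mathrm{Alg}_\ell}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bul}{\bullet}

\begin{document}

\title[Homotopy groups of mapping spaces between algebras]{A short computation of the homotopy groups of the mapping space between algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez Cirone identified the homotopy groups of the simplicial mapping space $\Hom(A,B^\Delta)$ between two algebras with the sets of polynomial homotopy classes $[A,B^{\fS_n}_\bul]$. His proof rests on Garkusha's Hauptlemma, which builds polynomial homotopies across a subdivided cube. We give a short proof that quotes only standard facts about simplicial sets. Once the cube is replaced by an arbitrary finite poset, the required homotopies come from one linear substitution and an induction on the number of subdivisions.
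\end{abstract}

\maketitle

\section{Introduction}

Algebraic $kk$-theory is a bivariant $K$-theory of algebras over a commutative unital ring $\ell$, in which homotopies are polynomial rather than continuous. To handle such homotopies, Corti\~nas and Thom \cite[Section 3]{CT} attached to $\ell$-algebras $A$ and $B$ a simplicial set $\Hom_\Algl(A,B^\Delta)$, whose $p$-simplices are the homomorphisms from $A$ to the algebra of $B$-valued polynomials on $\Delta^p$. They described its $\pi_0$ and $\pi_1$ by means of polynomial homotopy classes \cite[Theorem 3.3.2]{CT}. Rodr\'iguez Cirone extended the description to all degrees \cite[Theorem 3.10]{RC}, and the purpose of this note is to give a simpler proof of his result.

\begin{thm}[Theorem \ref{thm:bij}]\label{thm:main}
Let $A$ and $B$ be $\ell$-algebras and let $n\geq 0$. Let $B^{\fS_n}_\bul$ be the ind-algebra of $B$-valued piecewise polynomial functions on the iterated subdivisions of the $n$-cube that are zero on its boundary. With the zero homomorphism as basepoint, there is a bijection, natural in $A$ and $B$,
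\[\pi_n\Hom_\Algl(A,B^\Delta)\cong[A,B^{\fS_n}_\bul].\]
\end{thm}

By Kan's theorem on $\Ex^\infty$, both sides are quotients of the set of ind-homomorphisms $A\to B^{\fS_n}_\bul$, the left side by simplicial homotopy and the right side by polynomial homotopy. As in \cite{RC}, we show that these two relations agree. The difficult implication is that simplicial homotopy implies polynomial homotopy. In \cite{RC} it is quoted from Garkusha \cite[Hauptlemma (2)]{Ga}, who obtains it from a geometric algorithm for moving one face of a subdivided simplex or cube to another. The converse is deduced in \cite{RC} from a family of multiplication morphisms, whose construction uses the freeness and tensor product results of \cite[Lemma 3.1.2 and Proposition 3.1.3]{CT}.

Our main simplification is to prove the difficult implication for all finite posets at once (Lemma \ref{lem:key}). Unlike cubes, finite posets are closed under subdivision, so we can argue by induction on the number of subdivisions and never examine a subdivided cube. The base case is a linear substitution, and the inductive step takes the union of two chains. For the converse it is enough to substitute the height function of a cylinder for the homotopy variable (Lemma \ref{lem:converse}). No result of \cite{CT}, \cite{Ga} or \cite{RC} is assumed.

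The ingredients have the following sources. Crossing an unsubdivided cube one vertex at a time by linear homotopies is Garkusha's idea. The two devices in our induction, changing a map of posets at one point and comparing contiguous maps through their union, belong to the theory of finite topological spaces; see Barmak and Minian \cite[Lemma 4.10 and Propositions 4.11, 4.12]{BM}. The homomorphism of Lemma \ref{lem:converse} is a special case of the multiplication morphisms of \cite[Section 3.1]{RC}, written out directly. What we add is the observation that the finite-space argument can replace Garkusha's algorithm, which makes the whole proof short and self-contained.

Section \ref{sec:prelim} contains the definitions and the standard facts we use. Section \ref{sec:main} contains the two lemmas and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We fix a commutative unital ring $\ell$. Algebras are associative $\ell$-algebras, possibly without unit, and they form the category $\Algl$. Tensor products are taken over $\Z$.

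\subsection{Simplicial sets}
We write $\sS$ for the category of simplicial sets. The facts recalled here can be found in \cite[Sections I.7 and III.4]{GJ} and \cite[Section 3.3]{Ker}.

\subsubsection{Posets}
We identify a finite poset $P$ with its nerve. This identification respects products, and the simplicial maps between posets are the order-preserving maps. A \emph{chain} of $P$ is a nonempty totally ordered subset. The chains are the nondegenerate simplices of $P$, and $P$ is their colimit along inclusions.

A \emph{poset pair} $(P,L)$ consists of a finite poset $P$ and a simplicial subset $L\subseteq P$, which need not be a subposet. A \emph{morphism of pairs} $(P,L)\to(Q,M)$ is a map $P\to Q$ that sends $L$ into $M$. Put $I:=\Delta^1=\{0<1\}$. The cube with its boundary, $(I^n,\partial I^n)$, is a poset pair; for $n=0$ it is $(\Delta^0,\emptyset)$. Every poset pair has a cylinder $(P\times I,L\times I)$, with end inclusions
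\[i_0,i_1:(P,L)\to(P\times I,L\times I),\qquad i_\varepsilon(x)=(x,\varepsilon).\]
A chain of $P\times I$ lies in $L\times I$ if and only if its projection to $P$ lies in $L$.

\subsubsection{Subdivision}
Let $\sd:\sS\to\sS$ be Kan's subdivision, $\Ex$ its right adjoint, and $\gamma_K:\sd K\to K$ the natural last vertex map. For a poset pair $(P,L)$, the simplicial set $\sd P$ is the poset of chains of $P$ ordered by inclusion, and $\sd L$ is the subposet of chains that lie in $L$. In particular, $(\sd P,\sd L)$ is again a poset pair. For a chain $\sigma$ and an order-preserving map $f$ we have $(\sd f)(\sigma)=f(\sigma)$ and $\gamma_P(\sigma)=\max\sigma$.

\subsubsection{Homotopy groups}
Let $Y$ be a pointed simplicial set. A \emph{simplicial homotopy} relative to $L$ is a map $G:P\times I\to Y$ that sends $L\times I$ to the basepoint; its \emph{ends} are $Gi_0$ and $Gi_1$. Let $[(P,L),Y]$ be the set of maps $P\to Y$ sending $L$ to the basepoint, modulo the equivalence relation generated by these homotopies.

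Let $\Ex^\infty Y:=\colim_r\Ex^rY$, where for $Z=\Ex^rY$ the transition map $Z\to\Ex Z$ is adjoint to $\gamma_Z$. Kan's theorem says that $\Ex^\infty Y$ is a Kan complex and that $Y\to\Ex^\infty Y$ is a weak equivalence \cite[Theorem III.4.8]{GJ}. Hence
\begin{equation}\label{eq:kan}
\pi_nY\cong[(I^n,\partial I^n),\Ex^\infty Y]\cong\colim_r\,[(I^n,\partial I^n),\Ex^rY],
\end{equation}
where the second bijection holds because $I^n$ and $I^n\times I$ are finite.

\subsection{Simplicial enrichment of algebras}
For an algebra $B$, the simplicial algebra $B^\Delta$ is given by
\[B^{\Delta^p}:=B\otimes\Z[t_0,\dots,t_p]/\langle 1-\textstyle\sum_it_i\rangle,\]
where an order-preserving map $\varphi$ acts by $t_i\mapsto\sum_{\varphi(j)=i}t_j$. For $K\in\sS$, the set $B^K:=\Hom_\sS(K,B^\Delta)$ is an algebra under pointwise operations, and the commutative ring $\Z^K$ acts on it centrally by pointwise multiplication. There is a natural bijection
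\begin{equation}\label{eq:adj}
\Hom_\sS\bigl(K,\Hom_\Algl(A,B^\Delta)\bigr)\cong\Hom_\Algl(A,B^K),
\end{equation}
since both sides consist of compatible families of homomorphisms $A\to B^{\Delta^p}$ indexed by the simplices of $K$.

For a finite poset $P$, an element $b\in B^P$ is a family of polynomials
\[b_\sigma\in B^\sigma=B\otimes\Z[t_x:x\in\sigma]/\langle 1-\textstyle\sum_xt_x\rangle,\]
one for each chain $\sigma$. They are subject to one condition: if $\rho\subseteq\sigma$, then setting $t_x=0$ for $x\in\sigma\setminus\rho$ turns $b_\sigma$ into $b_\rho$.

\subsection{Polynomial homotopy}
An \emph{elementary homotopy} is a homomorphism $H:A\to B[u]$. Its \emph{ends} are $\ev_0H$ and $\ev_1H$, where $\ev_\varepsilon$ sets $u=\varepsilon$. \emph{Polynomial homotopy}, written $\sim$, is the equivalence relation on $\Hom_\Algl(A,B)$ generated by elementary homotopies, and $[A,B]$ is the set of its classes. The relation $\sim$ is preserved by composition on either side.

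\subsection{Functions vanishing on a subset}
For a poset pair $(P,L)$ and $r\geq 0$, let
\[B^{(P,L)}_r:=\ker\bigl(B^{\sd^rP}\to B^{\sd^rL}\bigr).\]
A morphism of pairs $f$ induces a homomorphism $f^*$ between these algebras, namely pullback along $\sd^rf$. By definition,
\begin{equation}\label{eq:shift}
B^{(P,L)}_{r+1}=B^{(\sd P,\sd L)}_r,
\end{equation}
and under this equality $f^*$ on the left is $(\sd f)^*$ on the right. The homomorphisms $\gamma_P^*:B^{(P,L)}_r\to B^{(P,L)}_{r+1}$ form an ind-algebra $B^{(P,L)}_\bul$, and
\[[A,B^{(P,L)}_\bul]:=\colim_r\,[A,B^{(P,L)}_r].\]
Using $\gamma_{\sd^rP}$ instead of $\sd^r\gamma_P$ for the transition maps gives the same set; see Remark \ref{rem:transition}. Finally, $B^{\fS_n}_\bul:=B^{(I^n,\partial I^n)}_\bul$.

\section{Main theorem}\label{sec:main}

\subsection{Comparison of homotopies}
Fix an algebra $B$. The two lemmas below compare the simplicial cylinder with the polynomial one, in opposite directions.

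\begin{lem}[cf. {\cite[Hauptlemma (2)]{Ga}}]\label{lem:key}
For every poset pair $(P,L)$ and every $r\geq 0$, the homomorphisms
\[i_0^*,\,i_1^*:B^{(P\times I,L\times I)}_r\to B^{(P,L)}_r\]
are polynomially homotopic.
\end{lem}

\begin{proof}
We use induction on $r$, for all poset pairs simultaneously. List the elements of $P$ as $v_1,\dots,v_m$ so that $v_j\leq v_k$ implies $j\leq k$. For $0\leq k\leq m$, define a morphism of pairs $s_k:(P,L)\to(P\times I,L\times I)$ by
\[s_k(v_j):=\begin{cases}(v_j,0)&\text{if }j\leq k,\\ (v_j,1)&\text{if }j>k.\end{cases}\]
Since $s_m=i_0$ and $s_0=i_1$, it suffices to prove $f^*\sim g^*$ for $f:=s_k$ and $g:=s_{k-1}$, where $1\leq k\leq m$. These maps differ only at $v:=v_k$, where $f(v)=(v,0)$ and $g(v)=(v,1)$. For a chain $\sigma$ of $P$, put
\[h(\sigma):=f(\sigma)\cup g(\sigma).\]
This is a chain of $P\times I$: any two of its elements lie together in $f(\sigma)$ or in $g(\sigma)$, except for $(v,0)$ and $(v,1)$, which are comparable. It projects onto $\sigma$, so it lies in $L\times I$ whenever $\sigma$ lies in $L$.

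\emph{Case $r=0$.} For $b\in B^{(P\times I,L\times I)}_0$, let $H(b)_\sigma\in B^\sigma[u]$ be obtained from $b_{h(\sigma)}$ by the substitution
\[t_{(v,0)}\mapsto(1-u)\,t_v,\qquad t_{(v,1)}\mapsto u\,t_v,\qquad t_{f(x)}\mapsto t_x\quad(x\neq v),\]
which respects the relation that the variables sum to $1$. If $\rho\subseteq\sigma$, then $h(\sigma)\setminus h(\rho)$ is the part of $h(\sigma)$ lying over $\sigma\setminus\rho$. Hence setting $t_x=0$ for $x\in\sigma\setminus\rho$ turns $H(b)_\sigma$ into $H(b)_\rho$. Also $H(b)_\sigma=0$ for $\sigma$ in $L$. As $P$ has finitely many chains, the degrees in $u$ are bounded, and we obtain a homomorphism
\[H:B^{(P\times I,L\times I)}_0\to B^{(P,L)}_0[u].\]
At $u=0$ the substitution restricts $b_{h(\sigma)}$ to $f(\sigma)$, and at $u=1$ it restricts it to $g(\sigma)$. Thus $\ev_0H=f^*$ and $\ev_1H=g^*$.

\emph{Case $r>0$.} The chains $f(\sigma)\subseteq h(\sigma)$ both increase with $\sigma$, and both lie in $L\times I$ when $\sigma$ lies in $L$. So the formulas $F(\sigma,0):=f(\sigma)$ and $F(\sigma,1):=h(\sigma)$ define a morphism of pairs
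\[F:(\sd P\times I,\ \sd L\times I)\to\bigl(\sd(P\times I),\ \sd(L\times I)\bigr).\]
The induction hypothesis for $(\sd P,\sd L)$ gives $i_0^*F^*\sim i_1^*F^*$, that is,
\[(\sd f)^*\sim h^*:B^{(\sd(P\times I),\,\sd(L\times I))}_{r-1}\to B^{(\sd P,\sd L)}_{r-1}.\]
In the same way $(\sd g)^*\sim h^*$. Therefore $(\sd f)^*\sim(\sd g)^*$ at level $r-1$, which by \eqref{eq:shift} means that $f^*\sim g^*$ at level $r$.
\end{proof}

\begin{lem}[cf. {\cite[Section 3.1]{RC}}]\label{lem:converse}
For every poset pair $(P,L)$ and every $r\geq 0$, there is a homomorphism
\[\mu:B^{(P,L)}_r[u]\to B^{(P\times I,L\times I)}_r\]
such that $i_\varepsilon^*\mu=\ev_\varepsilon$ for $\varepsilon=0,1$.
\end{lem}

\begin{proof}
Let $p:\sd^r(P\times I)\to\sd^rP$ be the subdivided projection. Let $q:\sd^r(P\times I)\to I$ be the composite of $r$ last vertex maps with the projection $P\times I\to I$, and let $\tau:=q^*(t_1)\in\Z^{\sd^r(P\times I)}$. Define
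\[\mu\Bigl(\sum_jb_ju^j\Bigr):=\sum_jp^*(b_j)\,\tau^j.\]
This is a homomorphism because $\tau$ acts centrally. Its values vanish on $\sd^r(L\times I)$, which $p$ sends into $\sd^rL$. Finally, $p\circ\sd^ri_\varepsilon$ is the identity, and $q\circ\sd^ri_\varepsilon$ is constant at the vertex $\varepsilon$, where $t_1$ has the value $\varepsilon$. Hence $i_\varepsilon^*\mu=\ev_\varepsilon$.
\end{proof}

\subsection{Main theorem}
The lemmas give the comparison at each finite stage, and Theorem \ref{thm:main} follows by passing to the colimit.

\begin{thm}[cf. {\cite[Theorem 3.10]{RC}}]\label{thm:bij}
Let $A$ and $B$ be algebras and let $X:=\Hom_\Algl(A,B^\Delta)$, pointed at the zero homomorphism. For every poset pair $(P,L)$ and all $r,n\geq 0$, there are bijections, natural in $A$ and $B$,
\[[(P,L),\Ex^rX]\cong[A,B^{(P,L)}_r]\qquad\text{and}\qquad\pi_nX\cong[A,B^{\fS_n}_\bul].\]
\end{thm}

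\begin{proof}
By \eqref{eq:adj} and the adjunction between $\sd$ and $\Ex$, there is a bijection
\[\Hom_\sS(K,\Ex^rX)\cong\Hom_\Algl(A,B^{\sd^rK}),\]
natural in $K$, $A$ and $B$, under which the constant map at the basepoint corresponds to zero. It identifies the maps $P\to\Ex^rX$ that send $L$ to the basepoint with the homomorphisms $A\to B^{(P,L)}_r$. It also identifies the simplicial homotopies relative to $L$ with the homomorphisms $G:A\to B^{(P\times I,L\times I)}_r$, the ends being $i_0^*G$ and $i_1^*G$.

By Lemma \ref{lem:key}, the ends of any such $G$ are polynomially homotopic. Conversely, if $H:A\to B^{(P,L)}_r[u]$ is an elementary homotopy, then $\mu H$ is a simplicial homotopy with the same ends, by Lemma \ref{lem:converse}. So the two equivalence relations coincide, and we get the first bijection.

By naturality of $\gamma$, the composite of a map $\varphi:P\to\Ex^rX$ with $\Ex^rX\to\Ex^{r+1}X$ is adjoint to $\varphi\gamma_P:\sd P\to\Ex^rX$. Hence the first bijection is compatible with the transition maps as $r$ increases. Taking $(P,L)=(I^n,\partial I^n)$ and using \eqref{eq:kan}, we conclude that
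\[\pi_nX\cong\colim_r\,[(I^n,\partial I^n),\Ex^rX]\cong\colim_r\,[A,B^{\fS_n}_r]=[A,B^{\fS_n}_\bul].\qedhere\]
\end{proof}

\begin{rem}\label{rem:transition}
Our transition map $B^{(P,L)}_r\to B^{(P,L)}_{r+1}$ is pullback along $\sd^r\gamma_P$, whereas \cite{CT} and \cite{Ga} use $\gamma_{\sd^rP}$. The two choices are polynomially homotopic, so they define the same set $[A,B^{(P,L)}_\bul]$; compare \cite[Tag 00Z8]{Ker}.

Indeed, let $(Q,M)$ be a poset pair. The maps $\sd\gamma_Q$ and $\gamma_{\sd Q}$ send an element $\sigma_0\subset\dots\subset\sigma_d$ of $\sd^2Q$ to $\{\max\sigma_0,\dots,\max\sigma_d\}$ and to $\sigma_d$, respectively. The first chain is contained in the second, so these maps are the two ends of a morphism of pairs
\[(\sd^2Q\times I,\ \sd^2M\times I)\to(\sd Q,\sd M).\]
By Lemma \ref{lem:key} they induce homotopic homomorphisms at every level $j$. Taking $(Q,M)=(\sd^kP,\sd^kL)$ and $j=r-k-1$ for $0\leq k<r$, we see that consecutive maps in the list
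\[\sd^r\gamma_P,\quad\sd^{r-1}\gamma_{\sd P},\quad\dots,\quad\gamma_{\sd^rP}\]
induce homotopic homomorphisms $B^{(P,L)}_r\to B^{(P,L)}_{r+1}$.
\end{rem}

\end{document}
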